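# The lengths of Hermitian self-orthogonal generalised Reed–Solomon codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Vilar determined the shortest length of a Hermitian self-orthogonal generalised Reed–Solomon code of dimension d−1 over 𝔽_{q²}. We study the set of all lengths n. For every q we prove that d ≤ t + n/(2t), where t = ⌈n/(q+1)⌉. For odd q and d ≤ 3q/4 − 1 this inequality is also sufficient, so it determines all lengths. For even q and d ≤ 3q/4 − 3 we decide all but fewer than 5q of the q²+1 lengths. We also settle the remaining open case of length q²+1.

## 1. Introduction

Let F = 𝔽_{q²}, x̄ = x^q, N(x) = x x̄ and Tr(x) = x + x̄. A generalised Reed–Solomon (GRS) code of length n and dimension k is

{ (v_x f(x))_{x∈S} : f ∈ F[X], deg f < k }.

Here S ⊆ F ∪ {∞} has n elements, v_x ∈ F∖{0}, and f(∞) is the coefficient of X^{k−1}. These are the truncated GRS codes of [3].

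For d ≥ 2, call (n,d) **realisable** if some GRS code of length n and dimension k = d−1 is self-orthogonal for the Hermitian form Σ u_i v̄_i. Such a code gives a quantum MDS code [[n, n−2d+2, d]]_q, by [11].

### Known results

Ball [1] proved that realisable pairs have d ≤ q+1. Ball and Vilar [3] proved that, for n ≤ q² and d ≤ q, the pair (n,d) is realisable exactly when g + g^q has q²−n zeros in F for some g of degree less than (q−k)q. This does not say which numbers of zeros occur. They did determine the least length, as conjectured by Grassl and Rötteler [7]. For d ≤ q it is

n₀ = 2s₀(d−s₀), where s₀ = max{1, d − ⌈q/2⌉}.

Self-dual codes (n = 2k) have n ≤ q+1, by Zhu and Wan [17]. Zhao and Ma [16] classified their evaluation sets.

Jin, Ling, Luo and Xing [9] constructed codes of general lengths with d at most about q/2. For larger d there are many families with lengths of special forms; recent examples are [4, 6, 8, 15]. On numerical evidence, Grassl and Rötteler [7] conjectured that almost all lengths from n₀ on occur.

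Length q²+1 is realisable for d ≤ q−1 and for d = q+1 [1, 10]. For d = q it is realisable if q is odd or q = 2^h with 3 ≤ h ≤ 7 [2, 7], and if q = 2^h with h ≥ 3 odd [3]. It is not realisable for d = q = 4 [1, 7]. Ball and Vilar left even h ≥ 8 as an open problem.

### New results

**Theorem A.** For every q, if (n,d) is realisable then

$$d\le t+\frac{n}{2t},\qquad t=\Big\lceil \frac{n}{q+1}\Big\rceil. \tag{1}$$

**Theorem B.** Let q ≥ 5, d ≥ 2 and 1 ≤ n ≤ q²+1.

1. Let q be odd, and suppose that d ≤ 3q/4 − 1 or n ≤ (q+1)⌊(q+1)/4⌋. Then (n,d) is realisable **if and only if** (1) holds.
2. Let q be even, and suppose that d ≤ 3q/4 − 3 or n ≤ q²/4. Then (n,d) is realisable if d+1 ≤ t + n/(2t), where t = ⌈n/q⌉.

For example, let q = 31. The lengths for d = 17 are exactly 32, 60–64, 84–96 and 104–962. The lengths for d = 22 are exactly 192 and 210–962.

Theorem A also explains the gaps found by computer in [7] for (q,d) = (5,4), (7,5) and (7,6). It shows that the codes [[492,400,47]]₈₃ and [[280,234,24]]₂₉ of [4] have the largest realisable d for their lengths.

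**Corollary C.**

1. If 2 ≤ d ≤ 3q/4 − 3, every n with n₀ + (q+1)√q ≤ n ≤ q²+1 is realisable. So the "almost all lengths" conjecture of [7] holds in this range.
2. If in addition q is even, Theorems A and B leave fewer than 5q lengths undecided.
3. For q^{3/2} ≤ n ≤ q²/2, the largest realisable d is q/2 + n/q + O(√q), with an absolute implied constant.

**Theorem D.** The pair (q²+1, q) is realisable for every even q ≥ 8. Hence, for 2 ≤ d ≤ q+1, the pair (q²+1, d) is realisable if and only if (q,d) is neither (2,2) nor (4,4).

We do not determine all lengths when d > 3q/4 − 1. Some restriction in Theorem B(1) is needed. For q = d = 7 the lengths 26, 27 and 29 satisfy (1), but the computations in [7] exclude them.

## 2. Preliminaries

Let P_k be the space of functions λ: F → 𝔽_q such that

$$\sum_{x\in F}\lambda(x)\,x^a\bar x^{\,b}=0\qquad(0\le a,b<k).$$

This is Rains's puncture code [14]. Its elements are called words. Clearly P_{k+1} ⊆ P_k, and P_k is invariant under affine substitutions x ↦ αx+β with α ≠ 0.

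For 1 ≤ n ≤ q², **the pair (n,k+1) is realisable if and only if P_k has a word of weight n.** The correspondence is λ(x) = N(v_x), after a Möbius transformation has moved the evaluation set away from ∞; see the proof of [3, Theorem 3.4].

Let f ∈ F[X] have degree at most q+1, and let f_{q+1} be its coefficient of X^{q+1}. For 0 ≤ a,b ≤ q−2,

$$\sum_{x\in F}\operatorname{Tr}(f(x))\,x^a\bar x^{\,b}=\begin{cases}-\operatorname{Tr}(f_{q+1})&\text{if }a=b=q-2,\\0&\text{otherwise.}\end{cases}\tag{2}$$

Indeed, f(X)X^{a+qb} has degree at most q²−1. The sum Σ_x x^i is 0 for 0 ≤ i < q²−1 and is −1 for i = q²−1. The other half of the trace is handled by conjugating and exchanging a and b. In particular, Tr f ∈ P_{q−1} whenever deg f ≤ q.

For M ∈ F[X,Y], let M* be obtained by conjugating the coefficients and exchanging X and Y. Call M **Hermitian** if M* = M. Its degrees in X and in Y are then equal, and we call this common value its **degree**. Degrees add under multiplication.

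The Hermitian polynomials of degree at most j form an 𝔽_q-space H_j of dimension (j+1)². We regard M ∈ H_j as the function x ↦ M(x,x̄) from F to 𝔽_q, and "zeros of M" means zeros of this function. By the definition of P_k,

$$H_j\cdot P_k\subseteq P_{k-j}\qquad(j<k).\tag{3}$$

## 3. The upper bound

The argument is of Cayley–Bacharach type. See [13] for related results that place small point sets on curves of low degree, and [5] for the use of such results on dual codes.

**Lemma 1.** Let A and B be coprime nonzero Hermitian polynomials of degrees a and b. No nonzero word of P_{a+b} is supported on their common zeros.

*Proof.* If a = 0 or b = 0 there are no common zeros. Otherwise, bihomogenise A and B to forms of bidegrees (a,a) and (b,b) on ℙ¹×ℙ¹. The degrees in both variables are exact, so neither curve contains a line at infinity. The forms therefore remain coprime and define a finite scheme Z. The twisted Koszul sequence is

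$$0\to\mathcal O(-1,-1)\to\mathcal O(a-1,a-1)\oplus\mathcal O(b-1,b-1)\to\mathcal I_Z(a+b-1,a+b-1)\to0.$$

We have H¹(𝒪(i,i)) = 0 for i ≥ 0 and H²(𝒪(−1,−1)) = 0. So the last sheaf has H¹ = 0.

Hence polynomials of degree less than a+b in each variable take arbitrary values at the points (x,x̄) of Z. A word of P_{a+b} is orthogonal to all these polynomials. If it is supported on the common zeros, it is zero. ∎

**Proposition 2.** Let d = k+1 ≤ q+1. Let λ ∈ P_k be nonzero, with support S of size n < d²/2. Then S lies in the zero set of a nonzero Hermitian polynomial of some degree s, where 1 ≤ s < d/2 and

$$2s(d-s)\le n\le s(q+1).$$

*Proof.* Let I_j be the subspace of H_j vanishing on S. Let h(j) = (j+1)² − dim I_j, the dimension of the image of H_j in 𝔽_q^S.

The bilinear form Σ_{x∈S} λ(x)u(x)v(x) on 𝔽_q^S is nondegenerate. The images of H_j and H_{k−1−j} are orthogonal for it. Hence

$$h(j)+h(k-1-j)\le n\qquad(0\le j<k).\tag{4}$$

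Take j = ⌊k/2⌋. Since (j+1)² + (k−j)² ≥ d²/2 > n and k−1−j ≤ j, we get I_j ≠ 0.

Let s be least with I_s ≠ 0, so that 1 ≤ s ≤ k/2. Choose a nonzero A ∈ I_s. As s < q, the polynomial A(X,X^q) is nonzero. Its degree is at most s(q+1), so n ≤ s(q+1).

We claim that I_{k−s} = A·H_{k−2s}. One inclusion is clear. For the other, take a nonzero B ∈ I_{k−s}, and let C = gcd(A,B) in F[X,Y]. The involution * fixes A and B, so C* = ηC for a scalar η of norm 1. By Hilbert's Theorem 90 we may rescale C to be Hermitian. Write A = CA₁ and B = CB₁, with A₁ and B₁ coprime and Hermitian.

Suppose deg C < s. Then Cλ ≠ 0, by the minimality of s. The word Cλ lies in P_{k−deg C} and is supported on the common zeros of A₁ and B₁. But deg A₁ + deg B₁ ≤ k − 2 deg C, which contradicts Lemma 1. So deg C = s and A divides B. This proves the claim.

Applying (4) with j = s−1 now gives

n ≥ s² + (k−s+1)² − (k−2s+1)² = 2s(d−s). ∎

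**Proof of Theorem A.** Inequality (1) says that n ≥ 2t(d−t). This is automatic if n ≥ d²/2. Otherwise n ≤ q², since d ≤ q+1, and Proposition 2 applies. It gives t ≤ s < d/2, so 2t(d−t) ≤ 2s(d−s) ≤ n. ∎

*Remark.* Proposition 2 forces s ≥ s₀, so it contains the Ball–Vilar bound n ≥ n₀. For n = 2k ≥ 4 it forces s = 1, which recovers the restrictions on self-dual codes in [16, 17].

## 4. Constructions

Let q ≥ 5. We start from words supported on unions of equal blocks. We then remove an exact number of points by multiplying by a Hermitian polynomial of small degree.

The starting words are essentially those of [3, Section 4]. Trace fibres, norm fibres and their intersections are also used in [6, 8].

For even q, let tr be the trace from 𝔽_q to 𝔽₂. We use the following notation.

| | q odd | q even |
|---|---|---|
| ε | 0 | 1 |
| c | q+1 | q |
| π ∈ H₁ | XY | X+Y |
| E ⊂ 𝔽_q | the nonzero squares | {e : tr e = 0} |

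Put τ = |E| = ⌊q/2⌋, m = ⌊(q−3)/4⌋ and m′ = ⌊q/4⌋. Then

τ = m + m′ + 1 and τ + c/2 = q.

We have m′ = m if q ≡ 3 (mod 4), and m′ = m+1 otherwise.

For e ∈ E, the **block** e is the set {x ∈ F : π(x,x̄) = e}. It has c points. For T ⊆ E, let Ω_T be the union of the blocks in T.

### 4.1 Words on unions of blocks

There is a word μ ∈ P_{q−1} with support exactly Ω_E.

* For odd q, take μ(x) = Tr(x^{(q+1)/2}) = x^{(q+1)/2}(1 + N(x)^{(q−1)/2}).
* For even q, take μ(x) = Tr(θ + x + x² + x⁴ + … + x^{q/2}) = 1 + tr(Tr x), where Tr θ = 1.

In both cases μ ∈ P_{q−1} by (2). By (3), the word

$$\mu_T=\mu\prod_{e\in E\setminus T}(\pi-e)$$

lies in P_{c/2+|T|−1}. Its support is exactly Ω_T.

For 1 ≤ t ≤ τ and 0 ≤ z < c, let **κ(t,z)** be the least j such that some M ∈ H_j has exactly z zeros on Ω_T, for some T of size t. Multiplying μ_T by M gives:

> **(★)** If 2 ≤ d ≤ c/2 + t − κ(t,z), then P_{d−1} has a word of weight tc − z, supported in Ω_T for some T of size t.

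We have κ(t,0) = 0. The polynomial (X−p)(Y−p̄) has p as its only zero, so

$$\kappa(t,z+1)\le\kappa(t,z)+1.\tag{5}$$

### 4.2 Removing a prescribed number of points

**Lemma 3.** There is an ℓ ∈ H₁ that has one zero on one block, two zeros on each of m′ blocks, and no zero on the other m blocks. We call these blocks *tangent*, *secant* and *external* respectively.

There is also an ℓ′ ∈ H₁ with the same number of zeros as ℓ on each block, and with no zero in common with ℓ in Ω_E.

*Proof.* Let q be odd, and let χ be the quadratic character of 𝔽_q. Take ℓ = X+Y−2 and ℓ′ = X+Y+2. Each has 1 − χ(1−e) zeros on block e, so only e = 1 is tangent. Since Σ_{ρ∈𝔽_q} χ(1−ρ²) = −χ(−1), the number of secant blocks minus the number of external blocks is

−Σ_{e∈E} χ(1−e) = (1+χ(−1))/2 = m′ − m.

Let q be even. Lachaud and Wolfmann [12] proved that, as ρ runs through the nonzero elements of 𝔽_q, the Kloosterman sum

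K(ρ) = Σ_{e≠0} (−1)^{tr(e+ρ/e)}

takes every integer value congruent to −1 modulo 4 in [−2√q, 2√q]. Choose ρ ≠ 0 with K(ρ) = −1, and take ℓ = XY + ρ².

Block 0 is tangent. A block e ≠ 0 is secant if tr(ρ/e) = 1 and external otherwise. So the number of secant blocks minus the number of external blocks is (1−K(ρ))/2 = 1, as required.

For b ∈ 𝔽_q put ℓ_b = ℓ(X+b, Y+b). Translation by b preserves each block, so ℓ_b has the same number of zeros as ℓ on each block. Moreover,

$$\ell_b+\ell_{b'}=(b+b')(\pi+b+b').\tag{6}$$

Take ℓ′ = ℓ_b with b ∉ E. ∎

**Lemma 4.** If 1 ≤ t ≤ m+1 and 0 ≤ z < c, then κ(t,z) ≤ ⌈z/(2t)⌉ + ε.

*Proof.* For 1 ≤ y < 2t there is a set T of size t such that ℓ has exactly y zeros on Ω_T. Take ⌊y/2⌋ secant blocks, the tangent block if y is odd, and t − ⌈y/2⌉ ≤ m external blocks. For even q this also works for y = 2t, since then t ≤ m′.

*Odd q.* Write z = 2ti + y with 0 ≤ y < 2t. If y > 0, choose T as above and start with the factor ℓ. If y = 0, take any T of size t and start with the factor 1.

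The set Ω_E is partitioned by (q+1)/2 lines ξ𝔽_q, with the origin removed. Each line is the zero set of an element of H₁, and meets every block in exactly two points. If i ≥ 1, then

2(i+y) ≤ 2i + (2t−1) + y ≤ 2ti + 1 + y ≤ q+1.

So at least i of these lines avoid the y zeros already produced. Multiplying by their equations gives exactly z zeros on Ω_T, in degree ⌈z/(2t)⌉.

*Even q.* We may assume z > 0. Put j = ⌈z/(2t)⌉ and y = ⌈z/j⌉ ≤ 2t. Choose T so that ℓ has y zeros on Ω_T. If j = 1 we are done.

Otherwise z > 2t(j−1) ≥ j. So y ≥ 2, and T contains a secant block e. Put g = ⌈(jy−z)/2⌉. Since 0 ≤ jy−z < j, we have g ≤ j/2.

Choose b₁, …, b_{j−g} ∈ 𝔽_q so that no sum of two of them lies in T ∪ (T+e). This can be done greedily: each choice excludes at most 2t elements, and 2t(j−1) < z < q.

Consider the j polynomials ℓ_b with

b ∈ {b₁, …, b_{j−g}, b₁+e, …, b_g+e}.

By (6), two of them have a common zero in Ω_T only if their indices are b_i and b_i+e for some i. Each such pair has exactly two common zeros there. The product of the j polynomials therefore has jy − 2g zeros on Ω_T. This number is z or z−1, so (5) finishes the proof. ∎

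**Lemma 5.** Let 1 ≤ b ≤ min{t, m+1}, t ≤ τ and 0 ≤ z < c. If z ≤ 2b(b−ε), then κ(t,z) ≤ 2b.

*Proof.* By Lemma 4 there are a set T′ of size b and a polynomial B ∈ H_b with exactly z zeros on Ω_{T′}. The polynomial A = ∏_{e∈T′}(π−e) ∈ H_b has zero set Ω_{T′}.

Let Q be an anisotropic binary quadratic form over 𝔽_q. Then Q(A,B) ∈ H_{2b} vanishes exactly at the z common zeros of A and B. Take any T ⊇ T′ of size t. ∎

**Lemma 6.** Let t = m+r, where either t = m′+1 or 2 ≤ r ≤ m′−1. Then κ(t,z) ≤ r+1+ε for all 0 ≤ z < c.

*Proof.* If r = 1, then q ≡ 3 (mod 4) and c = 4t, so Lemma 4 applies. Otherwise 2 ≤ r ≤ m′+1.

For each y with 2r−1 ≤ y ≤ 2m′+1, choose ⌊y/2⌋ secant blocks, the tangent block if y is odd, and t − ⌈y/2⌉ external blocks. The last number lies between 0 and m, so this is possible. On the union of these t blocks, ℓ has y zeros and ℓℓ′ has 2y zeros.

Apply (5), starting from 1, from ℓ and from ℓℓ′. This proves the bound for all z < c in the intervals

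[0, r+1+ε], [2r−1, 2m′+r+1+ε], [4r−2, 4m′+3].

Since c−1 ≤ 4m′+3, only the two gaps between these intervals remain. Both are empty when r = 2, so we may assume 3 ≤ r ≤ m′−1. Put b = ⌊(r+1+ε)/2⌋. Then r/2 ≤ b ≤ r ≤ m.

* In the first gap, r+2+ε ≤ z ≤ 2r−2. So r ≥ 4+ε and b ≥ 2+ε. Hence z < 4b ≤ 2b(b−ε).
* In the second gap, 3r+4+ε ≤ 2m′+r+2+ε ≤ z ≤ 4r−3. So r ≥ 7+ε and b ≥ 4+ε. Hence z < 8b ≤ 2b(b−ε).

In both cases Lemma 5 gives κ(t,z) ≤ 2b ≤ r+1+ε. ∎

### 4.3 Proof of Theorem B

Necessity in part 1 is Theorem A. For sufficiency, write n = tc − z with 0 ≤ z < c. In both parts the assumed inequality is d+ε ≤ t + n/(2t). Since c is even, this is equivalent to

d ≤ c/2 + t − ⌈z/(2t)⌉ − ε.

If t ≤ m+1, Lemma 4 and (★) finish the proof. This covers n ≤ (q+1)⌊(q+1)/4⌋ for odd q, and n ≤ q²/4 for even q.

Now let t ≥ m+2. The hypothesis on d says that d ≤ D, where

D = c/2 + m − 1 − ε.

The length q²+1 is realisable by [1], because D ≤ q−1. The length q² is given by the constant word 1 ∈ P_{q−1}. For all other n we have t ≤ 2τ, and it suffices to find a word of weight n in P_{D−1}.

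If t ≤ m+m′−1, Lemma 6 and (★) give such a word.

Otherwise put u = t − m′ − 1, so that max{0, m−1} ≤ u ≤ τ+m. Lemma 6 and (★) give a word λ ∈ P_{D−1} of weight (m′+1)c − z, supported in Ω_T with |T| = m′+1. We add words with disjoint supports and total weight uc.

Every μ_U with |U| ≥ m−1 lies in P_{D−1}. Also, an affine map carries Ω_E to a disjoint set. For odd q, multiply by an element of nonsquare norm. For even q, translate by an element β with tr(Tr β) = 1. Let μ′_U ∈ P_{D−1} be the copy of μ_U under this map.

* If u ≤ τ, take λ + μ′_U with |U| = u.
* If u > τ, take λ + μ_{E∖T} + μ′_U with |U| = u−m. Here |E∖T| = m and m−1 ≤ u−m ≤ τ.

In each case the supports are disjoint and the weight is n. ∎

### 4.4 Proof of Corollary C

**Part 1.** The hypothesis forces q ≥ 7. We have n₀ ≥ c·max{d−c/2, 0}. So t = ⌈n/c⌉ satisfies t ≥ max{d−c/2, 0} + √q. Hence

t + n/(2t) > t + c/2 − c/(2t) ≥ d + (q−1)/(2√q) ≥ d+1,

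and Theorem B applies.

**Part 2.** Let n be undecided, and put t = ⌈n/q⌉. If ⌈n/(q+1)⌉ = t, then 2t(d−t) ≤ n < 2t(d+1−t). If not, then (t−1)q < n ≤ (t−1)(q+1). So each t contributes fewer than 3t lengths.

Put j = t + q/2 − d. Inequality (1) gives j ≥ 0. From (t−1)q < n < 2t(d+1−t) we get 2t(j−1) < q. We also have t < q/2. This follows from the last inequality if j ≥ 2, and from d ≤ 3q/4 − 3 if j ≤ 1.

Take the largest contributing t and its value of j. At most j+1 values of t contribute. The total is therefore less than 3t(j+1) = 3t(j−1) + 6t < 5q.

**Part 3.** Theorem A gives d ≤ n/q + q/2 + 3/2. For the lower bound we may assume q is large. Write n = tc − z as before; then t ≤ τ. We have κ(t,z) = O(√q). This follows from Lemma 4 if t ≤ m+1, since t ≥ q^{3/2}/c, and from Lemma 5 with b = ⌈√q⌉+1 otherwise. Now apply (★). ∎

## 5. Length q²+1: proof of Theorem D

Let q ≥ 8 be even. We build a family of words that have exactly one zero on average, and exhibit a member with at least two zeros. Some other member then has none.

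Let L = {w ∈ F³ : w₀+w₁+w₂ = 0}, with indices read modulo 3. Let Γ be the set of points γ ∈ ℙ²(F) for which N(γ₀), N(γ₁), N(γ₂) are nonzero and pairwise distinct. Then

|Γ| = (q−2)(q−3)(q+1)².

Fix a representative of each γ ∈ Γ. For w ∈ L put

$$\Phi_\gamma(w)=\sum_i N(\gamma_i)N(w_i)+\sum_i\operatorname{Tr}\big(\bar\gamma_i\gamma_{i+1}\,w_iw_{i+1}w_{i+2}^{\,q-1}\big).$$

Scaling w by α multiplies Φ_γ(w) by N(α). So the zeros of Φ_γ on the projective line ℙ(L) are well defined.

**Step 1: it suffices to find a γ for which Φ_γ has no zero on ℙ(L).**

Choose θ with Tr θ = 1. Then N(γ_i)N(w_i) = Tr(θN(γ_i)w_i^{q+1}). So Φ_γ = Tr G for a homogeneous polynomial G of degree q+1.

The polynomial f(X) = G(X, X+1, 1) has f_{q+1} = G(1,1,0). If Φ_γ has no zero, choose nonzero multipliers with

N(v_x) = Φ_γ(x, x+1, 1) and N(v_∞) = Φ_γ(1,1,0).

By (2), the resulting GRS code of length q²+1 and dimension q−1 is Hermitian self-orthogonal.

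**Step 2: the zeros of Φ_γ.**

Suppose w ≠ 0 and w_i = 0. Then w_{i+1} = w_{i+2}, and

Φ_γ(w) = (N(γ_{i+1}) + N(γ_{i+2})) N(w_{i+1}) ≠ 0.

So all zeros lie in W = {(x : x+1 : 1) : x ∈ F∖{0,1}}. For w ∈ W put

$$y_i=\gamma_i\,\bar w_i\,\bar w_{i+1}/w_{i+1}.$$

Then

$$N(y_i)=N(\gamma_i)N(w_i),\qquad \bar y_i\,y_{i+1}=\bar\gamma_i\gamma_{i+1}\,w_iw_{i+1}w_{i+2}^{\,q-1}.$$

Therefore Φ_γ(w) = N(y₀+y₁+y₂). In particular, Φ_γ(w) = 0 if and only if y ∈ W.

**Step 3: the average number of zeros is 1.**

For fixed w ∈ W, the map γ ↦ y permutes the projective points with all coordinates nonzero. So the pairs (γ,w) ∈ Γ×W with Φ_γ(w) = 0 correspond to the pairs (w,y) ∈ W² for which the three ratios N(y_i)/N(w_i) are pairwise distinct.

Write w = (x : x+1 : 1) and y = (x′ : x′+1 : 1). The ratios for i = 0 and i = 2 agree exactly when N(x) = N(x′). This holds for (q−2)(q+1)² + q² pairs. By symmetry, the same count applies to any two of the ratios.

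All three ratios agree exactly when x and x′ have the same norm and trace, that is, when x′ ∈ {x, x̄}. This holds for 2q² − q − 2 pairs.

By inclusion–exclusion, the total number of zeros is

$$(q^2-2)^2-3\big[(q-2)(q+1)^2+q^2\big]+2(2q^2-q-2)=q^4-3q^3-3q^2+7q+6=|\Gamma|.$$

**Step 4: some Φ_γ has at least two zeros.**

Choose x ∉ 𝔽_q with N(x) ≠ 1, N(x+1) ≠ 1 and Tr x ≠ 1. Each of the last three conditions excludes at most q elements outside 𝔽_q. So at most 4q < q² elements are excluded in all, and x exists.

Put w = (x, x+1, 1), ν_i = N(w_i) and σ = Tr x. The ν_i are nonzero and pairwise distinct, and ν₀+ν₁+ν₂ = σ ≠ 0. Define

γ_i = (ν_{i+1} + ν_{i+2})/ν_i = 1 + σ/ν_i.

These are distinct nonzero elements of 𝔽_q. Their norms γ_i² are also distinct, so γ ∈ Γ. Using ν₁ = ν₀+σ+1 and ν₂ = 1, we compute

$$w_0w_1w_2\sum_i y_i=\sum_i(\nu_{i+1}+\nu_{i+2})\,\bar w_{i+1}w_{i+2}=(\nu_0+\sigma)(\bar x+1)+(1+\nu_0)x+(\sigma+1)(\nu_0+\bar x)=0.$$

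So w is a zero of Φ_γ. Since γ has coordinates in 𝔽_q, the conjugate point w̄ is also a zero. It is a different point, because x ∉ 𝔽_q.

By Steps 3 and 4, some Φ_γ has no zero. By Step 1, (q²+1, q) is realisable.

The second statement of Theorem D now follows from the results quoted in Section 1. The case q = d = 2 is impossible because five nonzero elements of 𝔽₂ cannot sum to zero. ∎

## References

1. S. Ball, Some constructions of quantum MDS codes, *Des. Codes Cryptogr.* 89 (2021), 811–821.
2. S. Ball, Grassl–Rötteler cyclic and consta-cyclic MDS codes are generalised Reed–Solomon codes, *Des. Codes Cryptogr.* 91 (2023); arXiv:2112.11896.
3. S. Ball and R. Vilar, Determining when a truncated generalised Reed–Solomon code is Hermitian self-orthogonal, arXiv:2106.10180.
4. O. Campion, F. Hernando and G. McGuire, New quantum MDS codes with flexible parameters from Hermitian self-orthogonal GRS codes, arXiv:2501.17010.
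5. A. Couvreur, The dual minimum distance of arbitrary-dimensional algebraic-geometric codes, *J. Algebra* 350 (2012).
6. W. Fang, J. Wen and F.-W. Fu, Quantum MDS codes with new length and large minimum distance, *Discrete Math.* 347 (2024).
7. M. Grassl and M. Rötteler, Quantum MDS codes over small fields, *Proc. IEEE ISIT* 2015; arXiv:1502.05267.
8. N. Hu and H. Ji, Quantum MDS codes from complements of unions of finite-field subsets, arXiv:2609.09943.
9. L. Jin, S. Ling, J. Luo and C. Xing, Application of classical Hermitian self-orthogonal MDS codes to quantum MDS codes, *IEEE Trans. Inform. Theory* 56 (2010).
10. L. Jin and C. Xing, A construction of new quantum MDS codes, arXiv:1311.3009.
11. A. Ketkar, A. Klappenecker, S. Kumar and P. K. Sarvepalli, Nonbinary stabilizer codes over finite fields, *IEEE Trans. Inform. Theory* 52 (2006).
12. G. Lachaud and J. Wolfmann, The weights of the orthogonals of the extended quadratic binary Goppa codes, *IEEE Trans. Inform. Theory* 36 (1990), 686–692.
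13. N. Picoco, Geometry of points satisfying Cayley–Bacharach conditions and applications, arXiv:2201.01665.
14. E. M. Rains, Nonbinary quantum codes, *IEEE Trans. Inform. Theory* 45 (1999), 1827–1832.
15. R. Wan and S. Zhu, New quantum MDS codes from Hermitian self-orthogonal generalized Reed–Solomon codes, arXiv:2302.06169.
16. C. Zhao and W. Ma, Hermitian self-dual generalized Reed–Solomon codes, arXiv:2602.06377.
17. S. Zhu and R. Wan, On the existence of Galois self-dual GRS and TGRS codes, arXiv:2210.10562.
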